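# Tensor Networks for Low Temperature Gibbs States in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the approximation of Gibbs operators of finite range spin systems on $d$-dimensional lattices by projected entangled pair operators. For $N$ sites, inverse temperature $\beta$ and relative error $\varepsilon$, we show that a bond dimension $D$ with $\log D=\widetilde O\big(\beta^{2/3}+(\beta\lambda)^{1/(d+2)}+\lambda^{1/(d+1)}\big)$ suffices, where $\lambda=\log(N/\varepsilon)$. This settles a problem posed in [T. Kuwahara, Á. M. Alhambra, A. Anshu. *Phys. Rev. X*, 2021]. We deduce that gapped ground states with a polynomial density of states are approximated with bond dimension $N^{o(1)}$ in every dimension. A lower bound shows that the estimate is sharp, up to logarithms, at high accuracy.

## 1. Introduction

Tensor networks are a standard tool for describing equilibrium states of quantum lattice systems. In two or more dimensions, the basic ansatz is that of projected entangled pair states and operators (PEPS and PEPOs) [19]. The size of such a description is governed by its bond dimension $D$, and one would like to know how $D$ depends on the number of sites $N$, the inverse temperature $\beta$ and the error $\varepsilon$.

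In the present work, we bound $\log D$ by a quantity that is sublinear in both $\beta$ and $\lambda:=\log(N/\varepsilon)$, for every finite range Hamiltonian and in every dimension.

The first general bounds were obtained by cluster expansion [9, 12]. Molnár, Schuch, Verstraete and Cirac [16] improved them to $\log D=O(\beta\lambda)$. To our knowledge, this has remained the best bound for $d\geq2$. It is polynomial in $N$ only at fixed temperature. For gapped systems that satisfy the density of states condition of Hastings [10], the choice $\beta\sim\log N$ gives ground state approximations with $D=N^{O(\log N)}$. Polynomial bounds for ground states have recently been obtained for gapped free fermions and some related states [7] and, without a density of states condition, for unique gapped ground states on the square lattice [17].

The closest earlier work is that of Kuwahara, Alhambra and Anshu [14], who prove for $d=1$ that
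$$\log D=\widetilde O\big(\beta^{2/3}+\sqrt{\beta\lambda}\big).\tag{1.1}$$
After their Theorem 2, they single out as an open problem whether PEPOs satisfy the same bound in higher dimensions. Estimates across one prescribed cut are available in every dimension [13, 14]. For $d\geq2$, however, bounds on Schmidt ranks do not by themselves produce a tensor network.

### Summary of Results

*Finite Temperature.* We prove (1.1) in every dimension, with a smaller second term that is an improvement even for $d=1$. In particular, for polynomially small errors, $D=N^{o(1)}$ whenever $\beta\leq(\log N)^{3/2-\eta}$ with $\eta>0$ fixed.

*Zero Temperature Limit.* Under the condition of [10], we reduce the ground state bond dimension from $\exp(O(\log^2N))$ to $\exp(\widetilde O(\log^{2/3}N))$. Without any spectral assumption, the ground state energy density is attained up to $O(\delta)$ with $\log D=\widetilde O(\delta^{-2/3})$.

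*Truncation and Load Balancing.* We attach a complex coupling constant to each block of side about $\ell$. Contour integrals then reduce the degree of $e^{-\beta H}$ to $O(\ell^{d+1})$ in all blocks simultaneously. The principle that low degree yields a cheap cut is due to [1] and is used in [14]. The main difficulty for $d\geq2$ is that the factors of a monomial may be concentrated in a small part of a block. We redistribute them evenly, in a way that depends on the monomial, and let the tensor network itself check the redistribution.

### Notation

The Schatten norms are denoted by $\|\cdot\|_p$ and the operator norm by $\|\cdot\|$. For an operator $A$ we write $\operatorname{Re}A:=(A+A^*)/2$, and for $x\in\mathbb R$ we write $x_-:=\max\{0,-x\}$. The cardinality of $S$ is $\#S$, and $\oplus$ is addition modulo two. Generic positive constants $C,c$ depend only on the parameters $d,q,R$ introduced below. We write $f\lesssim g$ for $f\leq Cg$, and $\widetilde O(f)$ for $O(f\log^Cf)$.

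## 2. Results

### 2.1. Lattice Hamiltonians

We allow open or periodic boundary conditions in each direction.

**(LAT)** The graph $\Lambda$ is a Cartesian product of $d$ paths or cycles, each with between $L$ and $2L$ vertices. Each of its $N$ sites carries the Hilbert space $\mathbb C^q$.

Distances are measured in the maximum metric. We fix an integer $R\geq1$ and let $S_x$ be the set of sites within distance $R$ of $x$.

**(LOC)** $H=\sum_{x\in\Lambda}h_x$, where $h_x$ is self-adjoint, acts on $S_x$, and satisfies $\|h_x\|\leq1$.

Both assumptions are in force throughout. Translation invariance is not required.

### 2.2. Projected Entangled Pair Operators

An operator $X$ is a *PEPO of bond dimension $D$* if
$$X=\sum_{\xi}\bigotimes_{v\in\Lambda}X_v(\xi),$$
where $\xi$ runs over the labellings of the edges of $\Lambda$ by $\{1,\dots,D\}$, and the single site operator $X_v(\xi)$ depends only on the labels of the edges at $v$. A *PEPS* is defined in the same way, with vectors in place of operators. Applying a PEPO to a product vector gives a PEPS of the same bond dimension.

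### 2.3. Main Results

Our bounds are expressed in terms of
$$\ell=\ell(\beta,\lambda):=2+\beta^{2/3}+(\beta\lambda)^{1/(d+2)}+\lambda^{1/(d+1)},\qquad\lambda:=\log(N/\varepsilon).\tag{2.1}$$

#### 2.3.1. Finite Temperature

**Theorem 2.1 (Approximation of the Gibbs Operator).** *Let $\beta>0$ and $e^{-N}\leq\varepsilon\leq\frac12$. Then there exists a PEPO $X$ with $\log D\lesssim\ell\log^5\ell$ such that*
$$\|X-e^{-\beta H}\|_p\leq\varepsilon\|e^{-\beta H}\|_p\qquad\text{for all }p\in[1,\infty].\tag{2.2}$$

**Corollary 2.2 (Positive Approximation).** *Let $X$ be the PEPO of Theorem 2.1 at inverse temperature $\beta/2$. Then $\rho:=XX^*/\operatorname{tr}XX^*$ has a PEPS purification of bond dimension $D$, is a PEPO of bond dimension $D^2$, and satisfies $\|\rho-e^{-\beta H}/\operatorname{tr}e^{-\beta H}\|_1\leq4\varepsilon$.*

*Remark 1.* For $\beta\geq1$, we have $\ell\lesssim\beta^{2/3}+\sqrt{\beta\lambda}$, so (1.1) holds for every $d$. The bound of [14] contains only one logarithmic factor. We have not tried to optimise our fifth power.

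#### 2.3.2. Zero Temperature Limit

Let $E_0$ be the lowest eigenvalue of $H$ and $P$ the corresponding spectral projection.

**(DOS)** There exist $\Delta\in(0,1]$ and $\Xi\geq\max\{N,2\}$ such that $H$ has no eigenvalue in $(E_0,E_0+\Delta)$ and, for each $k\geq1$, at most $\Xi^k\operatorname{tr}P$ eigenvalues in $[E_0+k\Delta,E_0+(k+1)\Delta)$, counted with multiplicity.

The condition used in [10, 16] implies **(DOS)** with $\Delta$ constant and $\Xi$ polynomial in $N$.

**Theorem 2.3 (Gapped Ground States).** *Suppose that **(DOS)** holds and $e^{-N}\leq\varepsilon\leq\frac12$. Then there exist a normalised ground state $\Omega$ and a PEPS $\psi$ with $\|\psi-\Omega\|\leq3\varepsilon$ and*
$$\log D\lesssim\beta^{2/3}\log^5(2\beta),\qquad\text{where }\beta:=\Delta^{-1}\log(\Xi/\varepsilon).$$

**Corollary 2.4 (Energy Density).** *For every $H$ satisfying **(LOC)** and every $\delta\in(0,\frac12]$, there exists a normalised PEPS $\psi$ with $\langle\psi,H\psi\rangle\leq E_0+C\delta N$ and $\log D\lesssim\delta^{-2/3}\log^5(2/\delta)$.*

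*Remark 2.* In contrast to [17], Theorem 2.3 requires **(DOS)**, but it holds in every dimension and gives a subpolynomial bond dimension. Corollary 2.4 may be compared with [11], where all local observables of a two-dimensional state obeying a Rényi area law are approximated with $\log D=O(1/\delta)$.

#### 2.3.3. Sharpness

The last two terms of (2.1) dominate when $\lambda\geq\beta^{(2d+1)/3}$. In this range, Theorem 2.1 can be improved by logarithmic factors at most.

**Proposition 2.5 (Lower Bound).** *Let $q=3$, $R=1$, $\beta\geq1$ and $\lambda_0\geq\max\{C,\beta^{(2d+1)/3}\}$, and set $\ell_0:=\ell(\beta,\lambda_0)$. Then there exist $\Lambda$, $H$ and $\varepsilon\in[e^{-N},\frac12]$ with $\log(N/\varepsilon)\leq\lambda_0$ such that every PEPO satisfying (2.2) for $p=2$ has $\log D\geq c\,\ell_0/\log\ell_0$.*

For $d=1$ and $\beta\sim\log(1/\varepsilon)$, a lower bound with the same exponent was obtained in trace norm by Kuwahara [13].

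## 3. Conclusions

We have shown that the sublinear dependence of $\log D$ on inverse temperature and accuracy, previously known for spin chains, persists in every dimension. As a result, subpolynomial bond dimension suffices at temperatures low enough to isolate the ground states of systems satisfying **(DOS)**.

We stress that these are existence results, and we make no claim that the networks can be contracted efficiently. We also do not know whether the term $\beta^{2/3}$ is optimal when $\lambda<\beta^{(2d+1)/3}$, or whether **(DOS)** can be replaced by a spectral gap alone.

## 4. Proofs

### 4.1. Preliminaries

Every operator is a PEPO with $D\leq q^{2N}$, so in proving Theorem 2.1 we may assume that $L\geq40R$.

#### 4.1.1. Blocks and Regions

Let $b$ be the largest power of two with $b\leq\min\{2R\ell,L/20\}$, so that $b>R$. We partition $\Lambda$ into boxes $B$ with side lengths in $[b,2b)$, called *blocks*. Since $L\geq20b$, the sites within distance $7b$ of a block can be identified with a box in $\mathbb Z^d$, also in the periodic case.

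We also partition $\Lambda$ into *regions* $\Gamma$. If $L\geq40R\ell$, the regions are the blocks, and $\ell\leq b\lesssim\ell$. Otherwise, $\Lambda$ is the only region, and $N\leq(80b)^d$. In both cases, $\#\Gamma\lesssim b^d$.

For $Z\subset\Lambda$, let $H_Z:=\sum_{x\in Z}h_x$. Adding a constant to $H$ does not affect Theorem 2.1. We therefore subtract $\min\operatorname{spec}(H_\Gamma)/\#\Gamma$ from each $h_x$ with $x\in\Gamma$, and assume from now on that
$$\|h_x\|\leq2\qquad\text{and}\qquad\min\operatorname{spec}(H_\Gamma)=0\quad\text{for all }\Gamma.\tag{4.1}$$

**Lemma 4.1 (Removal of Regions).** *There exists $A\geq0$ with*
$$A+\lambda+1\lesssim\ell b^d,\qquad\beta(A+\lambda+1)\lesssim\ell^2b^d,\tag{4.2}$$
*such that, for every union $U$ of $k$ regions and all $p$,*
$$\|e^{-\beta(H-H_U)}\|_p\leq e^{Ak}\|e^{-\beta H}\|_p.$$

*Proof.* If $\Lambda$ is the only region, then $\|e^{-\beta H}\|_p\geq1$ and we take $A=N\log q$. In this case, (4.2) follows from $\lambda\leq2N$ and $\beta\leq\ell^{3/2}$.

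Otherwise, discard the $O(kb^{d-1})$ terms $h_x$ for which $S_x$ meets both some region $\Gamma\subset U$ and its complement. The remaining terms sum to $H'+H''$, where $H'$ acts on $\Lambda\setminus U$ and $H''$ is a sum of operators acting on the individual regions in $U$. By (4.1), for some $\mu\lesssim kb^{d-1}$,
$$\|H-H'-H''\|\leq\mu,\qquad\|H-H_U-H'\|\leq\mu,\qquad\min\operatorname{spec}(H'')\leq\mu.$$
Hence, for $s>0$,
$$\operatorname{tr}e^{-s(H-H_U)}\leq e^{s\mu}q^{\#U}\operatorname{tr}_{\Lambda\setminus U}e^{-sH'}\leq e^{2s\mu}q^{\#U}\operatorname{tr}e^{-s(H'+H'')}\leq e^{3s\mu}q^{\#U}\operatorname{tr}e^{-sH}.$$
Taking $s=p\beta$ gives the claim with $A=C(\beta b^{d-1}+b^d)$, and $p=\infty$ follows in the limit. Finally, (4.2) holds because $\beta\leq\ell^{3/2}$, $\beta\lambda\leq\ell^{d+2}$ and $\lambda\leq\ell^{d+1}$. ∎

#### 4.1.2. Complex Couplings

For $z=(z_\Gamma)_\Gamma$, let $h_x(z):=z_\Gamma h_x$ for $x\in\Gamma$, and define $H_Z(z)$ and $H(z)$ accordingly. The next lemma is an imaginary time version of the decomposition in [8]; see also [14].

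**Lemma 4.2 (Local Circuit).** *There exist integers $J\lesssim1+\beta$ and $2R\ell\leq w\lesssim\lambda+\ell$, signs $\sigma_i$, and sets $Z_1,\dots,Z_{3^d}\subset\Lambda$ with the following properties. Each $Z_i$ is a union of boxes of side at most $6w$ at mutual distance greater than $w$. Moreover,*
$$F(z):=\Big[\prod_{i=1}^{3^d}\exp\big(-\sigma_i\tfrac\beta JH_{Z_i}(z)\big)\Big]^J$$
*satisfies*
$$\|F(z)-e^{-\beta H(z)}\|_p\leq\tfrac\varepsilon2\|e^{-\beta H_0}\|_p,\qquad\|F(z)\|_p\leq2\|e^{-\beta H_0}\|_p\tag{4.3}$$
*whenever $\max_\Gamma|z_\Gamma|\leq2$ and $H_0$ is self-adjoint with $\operatorname{Re}H(z)\geq H_0$.*

*Proof.* *Step 1: Construction.* If the $j$th factor of $\Lambda$ has fewer than $4w$ vertices, set $\Lambda_j'=\Lambda_j''=\Lambda$. Otherwise, divide this factor into consecutive intervals $I_0,I_1,\dots$ with lengths in $[w,2w]$, their number being a multiple of four. Let $\Lambda_j'$, respectively $\Lambda_j''$, consist of the sites whose $j$th coordinate lies in some $I_k$ with $k\not\equiv3$, respectively $k\not\equiv1$, modulo four. Every set of diameter at most $w$ is contained in $\Lambda'_j$ or in $\Lambda''_j$.

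Define $\Phi_0(Z):=e^{-sH_Z(z)}$ and
$$\Phi_j(Z):=\Phi_{j-1}(Z\cap\Lambda_j')\,\Phi_{j-1}(Z\cap\Lambda_j'\cap\Lambda_j'')^{-1}\,\Phi_{j-1}(Z\cap\Lambda_j'').$$
If $\operatorname{diam}Z\leq w$, two adjacent factors cancel at each stage, so $\Phi_d(Z)=\Phi_0(Z)$. The operator $\Phi(s):=\Phi_d(\Lambda)$ has the form $\prod_ie^{-\sigma_isH_{Z_i}(z)}$, with sets $Z_i$ as in the statement.

*Step 2: The generator.* The operator $G(s):=-\Phi'(s)\Phi(s)^{-1}$ is the sum over $i$ of $\sigma_iH_{Z_i}(z)$, conjugated by the preceding factors. Its Taylor coefficient of order $n$ is therefore a linear combination of the commutators
$$[h_{x_n}(z),\dots,[h_{x_1}(z),h_{x_0}(z)]\dots],$$
with coefficients of modulus at most $3^{d(n+1)}/n!$. Such a commutator has norm at most $4\cdot8^n$, and it vanishes unless each $x_k$ is within distance $2R$ of an earlier point. There are at most $Nn!\,\nu^n$ such sequences, where $\nu:=(4R+1)^d$. The Taylor coefficient thus has norm at most $NC^{n+1}$.

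Suppose that $2Rn\leq w$, and group the terms according to the set $Z=\{x_0,\dots,x_n\}$, which has diameter at most $w$. The terms whose points all lie in $Z$ are those of the generator of $\Phi_d(Z)=\Phi_0(Z)$, which equals $H_Z(z)$. By induction on $\#Z$, each group contributes zero to $G(s)-H(z)$. Consequently, for a sufficiently small constant $\tau>0$,
$$\|G(s)-H(z)\|\leq\eta:=CNe^{-w/2R}\qquad\text{for }0\leq s\leq\tau.$$
We take $J=\lceil\beta/\tau\rceil$ and $w=\lceil C_0(\lambda+\ell)\rceil$, with $C_0\geq2R$ so large that $e^{\beta\eta}-1\leq\varepsilon/2$.

*Step 3: Schatten norms.* Every matrix $T$ satisfies $\|e^T\|_p\leq\|e^{\operatorname{Re}T}\|_p$ [4, Theorem IX.3.1]. Together with the min-max principle, this gives
$$\|e^{-tH(z)}\|_{p\beta/t}\leq\|e^{-\beta H_0}\|_p^{t/\beta}\qquad\text{for }0<t\leq\beta.$$
Now $F(z)$ is the solution at time $\beta$ of $\Psi'=-(H(z)+V(t))\Psi$, $\Psi(0)=1$, where $\|V(t)\|\leq\eta$. By Hölder's inequality, the term of order $k$ in its Dyson series has $p$-norm at most $\frac{(\beta\eta)^k}{k!}\|e^{-\beta H_0}\|_p$. Summing over $k$ gives (4.3). ∎

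#### 4.1.3. A Contour Integral

The decaying exponential admits polynomial approximations of square-root degree [18]. We need a version of this fact that can be applied in many variables to functions of non-commuting operators.

**Lemma 4.3 (Degree Reduction).** *Let $K\in\mathbb N$, $M>0$ and $0<a\leq\min\{\frac14,\frac K{20M}\}$. Then there exist numbers $c_0,\dots,c_{2K-1}$ and a complex measure $\mathsf m$ on $\{|z|\leq2\}$ such that every entire function $f(z)=\sum_nf_nz^n$ satisfies*
$$f(1)-\sum_{n<2K}c_nf_n=\int f\,\mathrm d\mathsf m,\qquad\text{and}\qquad\int e^{M(\operatorname{Re}z)_-}\,\mathrm d|\mathsf m|\leq2e^{-aK/3}.$$

*Proof.* Let $\mathscr C$ be the positively oriented boundary of $\{|z|<2,\ \operatorname{Re}z>0\}\cup\{|z|<2a\}$. On $\mathscr C$, define
$$\mathrm d\mathsf m:=\frac1{2\pi i}\Big(\frac{g(z)}{g(1)}\Big)^K\frac{\mathrm dz}{z-1},\qquad g(z):=1+\frac az+\frac{a^2}{z^2}.$$
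The pole at $1$ contributes $f(1)$ to the integral. The pole at $0$ contributes a fixed linear combination of $f_0,\dots,f_{2K-1}$, which defines the $c_n$.

Writing $a/z=re^{i\phi}$, we have
$$|g(z)|^2=1-r^2+r^4+2r(1+r^2)\cos\phi+4r^2\cos^2\phi.$$
On the vertical parts of $\mathscr C$, we have $r\leq\frac12$ and $\cos\phi=0$, so $|g|\leq1$. On the small semicircle, $r=\frac12$ and $\cos\phi\leq0$, so $|g|^2\leq\frac{13}{16}$ and $|g|^Ke^{2aM}\leq e^{-K/10+2aM}\leq1$. On the large semicircle, $|g|\leq1+\frac a2+\frac{a^2}4$. Thus, on all of $\mathscr C$,
$$\Big|\frac{g(z)}{g(1)}\Big|^Ke^{M(\operatorname{Re}z)_-}\leq\Big(\frac{1+a/2+a^2/4}{1+a+a^2}\Big)^K\leq e^{-aK/3}.$$
It remains to note that $|z-1|\geq1$ on $\mathscr C$ and that $\mathscr C$ has length at most $4\pi$. ∎

#### 4.1.4. Protocols

We describe tensor networks in the language of communication. In a *protocol*, each site holds an input, and adjacent sites exchange messages of prescribed lengths according to a fixed schedule. Each message is a function of the sender's input and the messages it has already received. At the end, each site outputs a complex number, determined in the same way. The *cost* is the largest total number of bits sent across an edge.

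**Lemma 4.4 (Protocols and PEPOs).** *Suppose that, in a protocol of cost $s$, the site $v$ has input $(i_v,j_v,r_v)$ and output $\mathrm{out}_v$, where $i_v,j_v\in\{1,\dots,q\}$ and $r_v$ ranges over a finite set. Then $\langle i|X|j\rangle:=\sum_r\prod_v\mathrm{out}_v$ defines a PEPO with $D\leq2^s$.*

*Proof.* Label each edge by a possible transcript of its messages. Given the labels at $v$, let $\langle i_v|X_v|j_v\rangle$ be the sum of $\mathrm{out}_v$ over those $r_v$ for which $v$ sends the recorded outgoing messages on receiving the recorded incoming ones. By induction along the schedule, each choice of inputs is consistent with exactly one labelling. ∎

Integers of $s$ bits held in a box $Q$ can be added, and the result broadcast, at cost $O(s+\log\#Q)$ along a spanning tree. We need one further routine.

**Lemma 4.5 (Comparison of Lists).** *Let $Q$ be a cube of side $j$ inside a block, where $j$ is a power of two. Suppose that each site within distance $7j$ of $Q$ holds a first and a second list, each of at most $r$ tokens of $s$ bits. Equality of the two resulting multisets can be tested at cost $O(rjs\log^2(2rj))$, using only edges in this neighbourhood.*

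*Proof.* Pad all lists to length $r$ with a dummy symbol. Send each list, along one coordinate direction after another, to the site of $Q$ that is congruent to its holder modulo $j$. This amounts to $O(1)$ translations of a cube by distances $O(j)$, so each edge carries $O(rj)$ tokens. After further padding, each site of $Q$ holds $r'\lesssim r$ tokens of each kind, where $r'$ is a power of two.

Index these tokens by the binary digits of their site and of their position in the list. Batcher's bitonic network [3] sorts $2^k$ items in $k(k+1)/2$ fixed rounds, each of which compares pairs of items whose indices differ in one given digit. Two such items are held at the same site or on a common coordinate line of $Q$. Each round therefore sends $O(rj)$ tokens across an edge. We sort both families and compare them site by site. ∎

### 4.2. Proof of Theorem 2.1: Finite Temperature

*Step 1: Truncation.* Choose $M=C\beta b^d$ such that $M\geq\beta\|H_\Gamma\|$ for all $\Gamma$. Let $K:=\lceil C_1\ell b^d\rceil$ and $a:=\min\{\frac14,\frac K{20M}\}$. By (4.2), we can fix $C_1$ so large that
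$$aK=\min\Big\{\frac K4,\frac{K^2}{20M}\Big\}\geq3(A+\lambda+5).$$
Take $c_n$ and $\mathsf m$ from Lemma 4.3, and set $c_n:=0$ for $n\geq2K$. With $F(z)=\sum_{\boldsymbol n}F_{\boldsymbol n}\prod_\Gamma z_\Gamma^{n_\Gamma}$, we define
$$X:=\sum_{\boldsymbol n}F_{\boldsymbol n}\prod_\Gamma c_{n_\Gamma}.$$
Applying Lemma 4.3 in each variable gives
$$X=\sum_{\mathcal S}(-1)^{\#\mathcal S}\int F(z)\prod_{\Gamma\in\mathcal S}\mathrm d\mathsf m(z_\Gamma),$$
where $\mathcal S$ runs over all sets of regions and $z_\Gamma=1$ for $\Gamma\notin\mathcal S$. If $U$ is the union of $\mathcal S$, then (4.1) implies
$$\operatorname{Re}H(z)\geq H-H_U-\frac M\beta\sum_{\Gamma\in\mathcal S}(\operatorname{Re}z_\Gamma)_-.$$
By Lemmas 4.1–4.3, the integral indexed by $\mathcal S$ has $p$-norm at most $2(2e^{A-aK/3})^{\#\mathcal S}\|e^{-\beta H}\|_p$. Summing over $\mathcal S\neq\emptyset$, we obtain
$$\|X-F(1)\|_p\leq2\big[(1+2e^{-5}\varepsilon/N)^N-1\big]\|e^{-\beta H}\|_p\leq\tfrac\varepsilon2\|e^{-\beta H}\|_p.$$
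Together with (4.3) at $z=1$, this proves (2.2). The remaining steps represent $X$ exactly as a PEPO.

*Step 2: Discrete time.* We use Richardson extrapolation of product formulas (cf. [6]), which is exact here because the degree is bounded.

Call the boxes $Y$ that make up the sets $Z_i$ *gates*, regarding gates with different $i$ as distinct. Colour $\Lambda$ with $\nu=(4R+1)^d$ colours such that distinct sites of the same colour have disjoint sets $S_x$. Each exponential in $F$ factorises over its gates. Given positive integers $\boldsymbol m=(m_Y)_Y$, define $F^{\boldsymbol m}(z)$ by replacing every occurrence of the factor belonging to $Y$ with
$$\Big[\prod_{k=1}^{\nu}\ \prod_{x\in Y\text{ of colour }k}\Big(1-\frac{\sigma_i\beta}{Jm_Y}h_x(z)\Big)\Big]^{m_Y}.\tag{4.4}$$

Write $m=m_Y$. The bracket equals $1+\sum_{k\geq1}m^{-k}T_k$, where $T_k$ is homogeneous of degree $k$ in $z$ and $T_1=-\sigma_i\frac\beta JH_Y(z)$. The part of (4.4) of degree $n$ is
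$$\sum_{r\leq n}m^{-n}\binom mr\sum_{k_1+\dots+k_r=n}T_{k_1}\cdots T_{k_r}.$$
This is a polynomial of degree at most $n$ in $1/m$, whose value at zero is $T_1^n/n!$.

A gate meets at most $(6w)^d$ regions. Hence, if all $n_\Gamma<2K$, the coefficient $F^{\boldsymbol m}_{\boldsymbol n}$ is a polynomial of degree less than $\bar m:=2K(6w)^d$ in each $1/m_Y$, and its value at the origin is $F_{\boldsymbol n}$. Let $\gamma_1,\dots,\gamma_{\bar m}$ be the Lagrange weights for evaluation at zero from the nodes $1,\frac12,\dots,\frac1{\bar m}$. Then $F_{\boldsymbol n}=\sum_{\boldsymbol m}F^{\boldsymbol m}_{\boldsymbol n}\prod_Y\gamma_{m_Y}$, where $1\leq m_Y\leq\bar m$.

After padding (4.4) with identities to $\bar m$ repetitions, $F^{\boldsymbol m}(z)$ is a product of $\bar t:=J3^d\bar m\nu\leq\ell^C$ layers, which we number from right to left. Layer $t$ has the form $\prod_x(1+\kappa_{x,t}h_x(z))$. Its non-trivial factors have disjoint sets $S_x$, and $\kappa_{x,t}$ depends on $\boldsymbol m$ only through $m_Y$ for one gate $Y\ni x$.

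Write $h_x=\sum_{\alpha\leq C}\bigotimes_{v\in S_x}h_{x,\alpha,v}$. An *event* is a triple $e=(x,t,\alpha)$. A *configuration* $\omega$ is a set of events in which distinct events with the same time $t$ have disjoint sets $S_x$. Let $n_\Gamma(\omega)$ count the events with $x\in\Gamma$. Let $O_v(\omega)$ be the time-ordered product of the $h_{x,\alpha,v}$ over the events with $v\in S_x$. Expanding all layers, we find
$$X=\sum_{\boldsymbol m,\omega}\ \prod_Y\gamma_{m_Y}\prod_\Gamma c_{n_\Gamma(\omega)}\prod_{(x,t,\alpha)\in\omega}\kappa_{x,t}\ \bigotimes_{v\in\Lambda}O_v(\omega).\tag{4.5}$$
Only *admissible* configurations contribute, namely those with $n_\Gamma(\omega)<2K$ for all $\Gamma$.

In the next two steps, we fix an admissible $\omega$ and decide where its events are stored. The construction combines shifted dyadic grids [2] with recursive bisection, as in graph layout [5].

*Step 3: Choice of grids.* Let $o_B$ be the lowest corner of the block $B$. For $u\in\{0,\dots,b-1\}$, consider the dyadic grid with origin $o_B+(u,\dots,u)$. For $x$ within distance $3b$ of $B$, let $\operatorname{len}_{B,u}(x)$ be the least $j\in\{1,2,4,\dots,b\}$ such that $S_x$ lies in a grid cube of side $j$. If there is no such $j$, let $\operatorname{len}_{B,u}(x):=2b$.

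The grid of side $j$ cuts $S_x$ for a fraction at most $2Rd/j$ of the shifts $u$. Therefore, the average of $\operatorname{len}_{B,u}(x)$ over $u$ is $O(\log\ell)$. Let $u_B$ be the least minimiser of
$$u\mapsto\sum_{(x,t,\alpha)\in\omega:\ \operatorname{dist}(x,B)\leq3b}\operatorname{len}_{B,u}(x).\tag{4.6}$$
The sum has $O(K)$ terms, so its minimum is $O(K\log\ell)$.

The *tiles* of $B$ are the $3^d$ cubes $o_B+(u_B,\dots,u_B)+bk+\{0,\dots,b-1\}^d$ with $k\in\{-1,0,1\}^d$. They cover $B$ and lie within distance $2b$ of it. At an open boundary, they may protrude from $\Lambda$. Fix an ordering of the labels $(B,k)$, and *assign* each site to the first tile that contains it.

We now define the *weight* $|e|$ of an event $e=(x,t,\alpha)$. If all of $S_x$ is assigned to a single tile, belonging to $B$, we set $|e|:=\operatorname{len}_{B,u_B}(x)\leq b$. Otherwise, we set $|e|:=2b$. In the second case, the first tile that meets $S_x$ does not contain $S_x$, so again $|e|=\operatorname{len}_{B,u_B}(x)$ for the block $B$ of that tile.

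An *incidence* is a pair $(e,v)$ with $v\in S_x$, and it is an *anchor* if $v=x$. It has weight $|e|$ and belongs to the tile to which $v$ is assigned. By the bound on (4.6), the incidences belonging to any one tile have total weight $O(K\log\ell)$.

*Step 4: Load balancing.* Let $n:=d\log_2b$. We identify a cube of side $b$ with $\{0,1\}^n$ by interleaving the binary digits of the coordinates, most significant digits first. A point $v$ of a tile thus has an address $v^1\cdots v^n$. To each label $(B,k)$ we attach $b^d$ *processors*, one at each site of $Q_B:=o_B+\{0,\dots,b-1\}^d\subset B$, addressed in the same way. Each site hosts at most $3^d$ processors.

Fix a tile. We shall choose a *switching time* $\theta_y\in\{0,\dots,\bar t\}$ for each binary word $y$ of length less than $n$. An incidence $(e,v)$ with time $t$ is then stored by the processor $\varphi_t(v)=y^1\cdots y^n$, where
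$$y^k:=v^k\oplus\mathbf 1\big[t>\theta_{y^1\cdots y^{k-1}}\big].\tag{4.7}$$
For any choice of switching times, the following statements hold.

(i) Each $\varphi_t$ is a bijection and preserves the length of common prefixes. In particular, all incidences of an event of weight $j\leq b$ are stored in a single dyadic subcube of $Q_B$ of side $j$.

(ii) For each processor $y$, the $n$ switching times of its proper prefixes divide $(0,\bar t\,]$ into at most $n+1$ intervals, on each of which $\varphi_t^{-1}(y)$ is constant.

We choose the switching times in order of increasing length of $y$. Let $y$ have length $k<n$. The incidences sent to addresses beginning with $y$ are already determined, and we denote their total weight by $W_y$. Consider the imbalance
$$f_y(\theta):=\sum_{(e,v)}|e|\,(-1)^{v^{k+1}\oplus\mathbf 1[t>\theta]},$$
where the sum runs over these incidences. Since $f_y(0)=-f_y(\bar t)$, bisection with a fixed rule finds a value $\theta_y$ with $f_y(\theta_y)f_y(\theta_y+1)\leq0$, using $O(\log\ell)$ evaluations of $f_y$.

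At most $2^{n-k}$ of these incidences have any given time. Hence
$$|W_{y0}-W_{y1}|=|f_y(\theta_y)|\leq|f_y(\theta_y+1)-f_y(\theta_y)|\leq4b\,2^{n-k}.$$
Thus the mean weight per processor increases by at most $4b$ in passing from $y$ to $y0$ or $y1$. After $n$ steps, the total weight stored by each processor is at most
$$CKb^{-d}\log\ell+4bn\leq W:=C_2\,\ell\log\ell.\tag{4.8}$$
We call this distribution of incidences the *canonical placement* of $\omega$.

*Step 5: The protocol.* We now apply Lemma 4.4. The summed inputs $r_v$ consist of the following data. One designated site of each gate $Y$ holds $m_Y$. Each processor attached to $B$ holds an arbitrary set of incidences $(e,v)$ with $\operatorname{dist}(v,B)\leq2b$, together with $2(n+1)$ spin values in $\{1,\dots,q\}$. A site that detects a failed test outputs zero, and takes part in the remaining communication with empty lists.

(a) The sites compute the numbers $n_\Gamma$ and the $b$ sums (4.6) from the stored anchors, and hence the $u_B$. The values $n_\Gamma$, $u_B$ and $m_Y$ are broadcast within distance $Cb$ of $\Gamma$, $B$ and $Y$, respectively. We test that $n_\Gamma<2K$. Each processor can now compute weights, and it tests that all its incidences belong to its tile.

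(b) For each tile and each word $y$, in order of increasing length, the processors whose addresses begin with $y$ compute $\theta_y$ by bisection from the incidences that they hold. Each of them then tests (4.7) for the next digit of its own address, for all its incidences. Finally, each processor tests that its total weight is at most $W$ and that its incidences have distinct times.

(c) For each stored anchor $(e,x)$, its holder enters the tokens $(e,v)$, $v\in S_x$, in a first list. For each stored incidence $(e,v)$, its holder enters $(e,v)$ in a second list. We compare the lists by Lemma 4.5. Tokens of weight $j\leq b$ are compared separately for each $j$, each tile and each dyadic subcube of side $j$. Tokens of weight $2b$ are compared in $Q_B$, where $B$ is the block containing $x$.

We claim that the sets of incidences that pass (a)–(c) are exactly the canonical placements of admissible configurations. A canonical placement passes by construction, using (i) and (4.8).

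Conversely, suppose that all tests succeed. By (a) and (b), the holder of an incidence is determined by its site, its time and the computed parameters. Therefore, no incidence is stored twice, and no two stored incidences have the same site and time. By (c), if one incidence of an event is stored, then so is its anchor, and hence so are all its incidences. The stored incidences are thus those of a configuration $\omega$, each occurring once. It follows that (a) has computed the true values $n_\Gamma(\omega)$ and $u_B$. By induction on the length of $y$, (b) has computed the switching times of Step 4. This proves the claim.

It remains to multiply the operators along each site.

(d) Each processor $y$ considers those intervals $(\theta,\theta']$ from (ii) for which $v=\varphi_t^{-1}(y)$ is a site assigned to its tile. For each of them in turn, it takes two of its spin values $\varsigma,\varsigma'$, and enters $(v,\theta,\varsigma)$ in a first list and $(v,\theta',\varsigma')$ in a second list. It tests that all its unused spin values equal $1$. The site $v$ itself enters $(v,\bar t,i_v)$ in the first list and $(v,0,j_v)$ in the second. These tokens are compared in $Q_B$, where $B$ is the block containing $v$.

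(e) For each such interval, the processor contributes the factor $\langle\varsigma'|O|\varsigma\rangle$, where $O$ is the time-ordered product of the $h_{x,\alpha,v}$ over its incidences in that interval. It also contributes $\kappa_{x,t}$ for each of its anchors. One site of each gate contributes $\gamma_{m_Y}$, and one site of each region contributes $c_{n_\Gamma}$. Each site outputs the product of its contributions.

For fixed $v$, the intervals in (d) partition $(0,\bar t\,]$. The comparison succeeds exactly when the spin values agree at common endpoints, and equal $j_v$ at time $0$ and $i_v$ at time $\bar t$. Summation over the spin values therefore produces $\prod_v\langle i_v|O_v(\omega)|j_v\rangle$. By the claim, each admissible $\omega$ is counted exactly once. Hence the operator of Lemma 4.4 is (4.5).

*Step 6: The bond dimension.* We record positions relative to a nearby block corner. Since $b$, $\bar m$ and $\bar t$ are at most $\ell^C$, every token and every partial sum has $O(\log\ell)$ bits.

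Each edge lies within distance $Cb$ of only $O(1)$ blocks and, as $w\geq b$, of only $O(1)$ gates. Part (a) therefore costs $O(b\log\ell)$. In (b), the words of a given length define disjoint boxes, so the cost is $O(\log^3\ell)$.

In (c), a site holds $O(W/j)$ tokens of weight $j$. By Lemma 4.5, each of the $O(\log\ell)$ possible weights costs $O(W\log^3\ell)$. In (d), a site holds $O(\log\ell)$ tokens, and the cost is $O(b\log^4\ell)$. Altogether,
$$\log D\lesssim(W+b)\log^4\ell\lesssim\ell\log^5\ell.\qquad∎$$

*Proof of Corollary 2.2.* Regard operators as vectors on the doubled lattice. By (2.2) with $p=2$, the normalisations of $X$ and $e^{-\beta H/2}$ are at distance at most $2\varepsilon$. The corresponding pure states therefore differ by at most $4\varepsilon$ in trace norm, and so do their partial traces. ∎

### 4.3. Proofs of Theorem 2.3 and Corollary 2.4: Zero Temperature Limit

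In both proofs, we pass from operators to vectors by choosing a product basis state, as in [10].

*Proof of Theorem 2.3.* After shifting the energy, we may suppose that $E_0=0$. By **(DOS)** and the choice of $\beta$,
$$\|e^{-\beta H}-P\|_2^2\leq\operatorname{tr}P\sum_{k\geq1}(\varepsilon^2/\Xi)^k\leq\varepsilon^2\operatorname{tr}P.$$
The PEPO of Theorem 2.1 thus satisfies $\|X-P\|_2\leq3\varepsilon\|P\|_2$. Expanding both norms in the product basis, we find a basis vector $|j\rangle$ with $P|j\rangle\neq0$ and $\|(X-P)|j\rangle\|\leq3\varepsilon\|P|j\rangle\|$. We take $\psi:=X|j\rangle/\|P|j\rangle\|$ and $\Omega:=P|j\rangle/\|P|j\rangle\|$. Since $\beta\geq\max\{\lambda,1\}$, we have $\ell\lesssim\beta^{2/3}$. ∎

*Proof of Corollary 2.4.* Let $r:=\lceil1/\delta\rceil$. If $L\geq r$, divide $\Lambda$ into boxes with sides in $[r,2r)$ and discard the $O(\delta N)$ terms that couple different boxes. Otherwise, leave $\Lambda$ undivided.

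Consider a piece with $N'\lesssim\delta^{-d}$ sites. If $\delta<e^{-N'}$, an exact ground state is a PEPS with $\log D\lesssim\log(1/\delta)$. Otherwise, apply Corollary 2.2 with $\beta=1/\delta$ and $\varepsilon=\delta$, for which $\ell\lesssim\delta^{-2/3}$. By the Gibbs variational principle, the thermal energy exceeds the ground state energy by at most $\delta N'\log q$. The excess energy of $\rho$ is therefore $O(\delta N')$. Since $\rho$ is a mixture of the normalised vectors $X|j\rangle$, one of these satisfies the same bound. We let $\psi$ be the tensor product of the vectors chosen on the pieces. ∎

## Appendix A. Proof of Proposition 2.5

As in [13], we extract a highly entangled component of small weight by a product projection. Its weight is given by the following lemma. The coupling estimate in its proof is standard; see [15].

**Lemma A.1.** *Consider the symmetric exclusion process with unit jump rates and $k$ particles on $2k$ sites. Let $p_k$ be the transition probability, in time $\beta/2$, from the state with the left half occupied to the state with the right half occupied. If $k\geq C$ and $1\leq\beta\leq k^{7/4}$, then*
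$$\log(1/p_k)\lesssim k^2\min\{1,k/\beta\}\log k.$$

*Proof.* Let $E:=16k/\beta$ if $\beta\geq k$, and $E:=2\log k$ otherwise. Let $p_k^E$ be the same transition probability for the process with rates $e^E$ to the right and $e^{-E}$ to the left.

Every contributing path has net displacement $k^2$. In each state, the numbers of available right and left jumps differ by at most one. Since $e^{\pm E}-1\geq\pm E$, the bias lowers the total jump rate by at most $E$. Comparing the two path densities gives
$$p^E_k\leq e^{Ek^2+E\beta/2}p_k.\tag{A.1}$$

Let $N_x$ be the number of particles on the first $x$ sites, and set $\zeta_x:=e^{E(2N_x-x)}$. Then $\zeta_0=\zeta_{2k}=1$. Checking the four states of the sites $x,x+1$ shows that the biased generator maps $\zeta_x$ to $\zeta_{x+1}+\zeta_{x-1}-2\zeta_x\cosh E$.

Run the biased process from the two extreme states under the usual coupling, which preserves the ordering of all $N_x$. By the preceding identity, the expected difference of $\sum_x\zeta_x$ at time $t$ is at most $2ke^{Ek-(2\cosh E-2)t}$. If the two states differ, this difference is at least $2Ee^{-Ek}$. Their laws $\mu',\mu''$ at time $\beta/4$ therefore have total variation distance at most
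$$\frac kE\exp\Big(2Ek-\frac\beta4(2\cosh E-2)\Big)\leq\frac12.$$
Here we have used $2\cosh E-2\geq E^2$ for $\beta\geq k$, and $2\cosh E-2\geq k^2-2$ otherwise.

The biased process has a reversible measure $\pi$, under which the target state is the most likely and so has mass at least $4^{-k}$. By reversibility and the Cauchy–Schwarz inequality,
$$p^E_k\geq4^{-k}\sum\frac{\mu'\mu''}\pi\geq4^{-k}\Big(\sum\min\{\mu',\mu''\}\Big)^2\geq4^{-k-1}.$$
Together with (A.1), this gives the claim. ∎

*Proof of Proposition 2.5.* The assumption on $\lambda_0$ implies that $\ell_0^{d+1}\min\{1,\ell_0/\beta\}\lesssim\lambda_0$. Let $k:=\lfloor c_0\ell_0/\log\ell_0\rfloor$, where $c_0$ is a small constant. For large $\lambda_0$, we have $k\geq C$ and $\beta\leq\ell_0^{3/2}\leq k^{7/4}$.

Let $\Lambda$ be a cube of side $k^4$. Let $Q\subset\Lambda$ be a cube of side $2k$, with halves $Q^-$ and $Q^+$ in the first direction. Label the local states by $0,1,2$. On each edge of $Q$ in the first direction, we place the projection
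$$\frac12\sum_{\varsigma=1,2}\big(|\varsigma0\rangle-|0\varsigma\rangle\big)\big(\langle\varsigma0|-\langle0\varsigma|\big),$$
and we let all other terms vanish. Then $H\geq0$, and $-H$ generates independent exclusion processes of rate $\frac12$ on the $(2k)^{d-1}$ lines of $Q$. The particles have two colours and cannot pass one another. Identifying the two halves by translation, we obtain
$$\langle0,\boldsymbol\varsigma'|e^{-\beta H}|\boldsymbol\varsigma,0\rangle=\bar p\,\delta_{\boldsymbol\varsigma\boldsymbol\varsigma'},\qquad\bar p:=p_k^{(2k)^{d-1}},\tag{A.2}$$
for all colourings $\boldsymbol\varsigma,\boldsymbol\varsigma'\in\{1,2\}^{Q^-}$, where $e^{-\beta H}$ is regarded as an operator on $Q$.

Set $\varepsilon:=\frac12\,3^{-\#Q/2}\,\bar p$. By Lemma A.1,
$$\log(N/\varepsilon)\lesssim k^{d+1}\min\{1,k/\beta\}\log k.$$
Hence $\varepsilon\geq e^{-N}$ and, if $c_0$ is sufficiently small, $\log(N/\varepsilon)\leq\lambda_0$.

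Suppose that the PEPO $X$ satisfies (2.2) for $p=2$, and let $X'$ be its normalised partial trace over $\Lambda\setminus Q$. On $Q$, we have $\|X'-e^{-\beta H}\|_2\leq\varepsilon3^{\#Q/2}=\bar p/2$. By (A.2), the matrix $\langle0,\boldsymbol\varsigma'|X'|\boldsymbol\varsigma,0\rangle$ is invertible, and so has rank $2^{\#Q/2}$. This rank is bounded by the operator Schmidt rank of $X$ across the boundary of $Q^-$, which is at most $D^{Ck^{d-1}}$. Therefore, $\log D\geq ck$. ∎
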